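\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Xs}{X_{\mathrm{s}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ssum}{\sum\nolimits^{*}}
\newcommand{\ebew}{\hfill\rule{1.2ex}{1.2ex}}

\begin{document}
\begin{center}
{\bf\Large Separable u-summands in their biduals have property (X) and are unique preduals.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $X$ be a separable Banach space which is the range of a projection $P$ on $X^{**}$ with $\norm{\id-2P}=1$. We show that $X$ has property (X) of Godefroy and Talagrand. Hence $X$ is the unique predual of its dual under every equivalent norm, and it has Pe\l czy\'nski's property (V$^*$). It follows that a separable u-ideal in its bidual either contains $c_0$ or is a unique predual.
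\end{abstract}
\vspace{5mm}

A Banach space $X$ is called a unique predual if every Banach space whose dual is isometric to $X^*$ is itself isometric to $X$. It is a strongly unique predual if every isometry from $X^*$ onto a dual space is $w^*$-continuous. The space $c_0$ has neither property, and an old question asks whether the absence of $c_0$ is enough for uniqueness; see the survey \cite{G} for the background.

Uniqueness is known for spaces with the Radon-Nikod\'ym property \cite{G} and, recently, for Lipschitz-free spaces \cite{ACV}. Two further results concern spaces that are well complemented in their biduals. Godefroy and Talagrand \cite{GT} treated the separable Banach lattices without $c_0$, which are projection bands in their biduals. Pfitzner \cite{Pf2} treated the separable L-embedded spaces, that is, those for which $X^{**}=X\oplus_1\Xs$ with some subspace $\Xs$.

Both kinds of spaces belong to a class introduced by Godefroy, Kalton and Saphar \cite{GKS}. A subspace is a {\em u-summand} if it is the range of a projection $P$ with $\norm{\id-2P}=1$, and a {\em u-ideal} if its annihilator is a u-summand in the dual. Thus $X$ is a u-summand in its bidual if $X^{**}=X\oplus\Xs$ and
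\begin{equation}\label{sym}
\norm{x+s}=\norm{x-s}\qquad(x\in X,\ s\in\Xs).
\end{equation}
The one-sided L-embedded operator spaces of Sharma \cite{Sh} also have this property, by \cite[Lemma 4.4]{BSZ}. A space which is a u-ideal in its bidual is a u-summand there if and only if it does not contain $c_0$, if and only if it is weakly sequentially complete \cite{GKS}, \cite{Ab}.

Our general reference is \cite{HWW}. A series $\sum d_j$ in $X^*$ is weakly unconditionally Cauchy (wuC) if the finite sums $\sum\pm d_j$ are uniformly bounded. It then converges in the $w^*$-topology, and $\ssum d_j$ denotes its sum. The space $X$ has property (V$^*$) if for every bounded set $K\subset X$ which is not relatively weakly compact there is a wuC-series $\sum d_j$ in $X^*$ such that $\sup_{x\in K}|d_j(x)|$ does not tend to $0$. Such a space is weakly sequentially complete, and it contains a complemented copy of $\ell^1$ unless it is reflexive. The following stronger property comes from \cite{GT}.

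\begin{definition}[Property (X)]
$X$ has property (X) if the elements of $X$ are the only $u\in X^{**}$ that satisfy
$u\bigl(\ssum d_j\bigr)=\sum u(d_j)$
for all wuC-series $\sum d_j$ in $X^*$.
\end{definition}

It is an isomorphic invariant, passes to subspaces and implies (V$^*$); see \cite{Ed} and \cite[p.\ 148]{HWW}. We shall use it through the next result (\cite{GT}, \cite[Th.\ V.3]{G}).

\begin{theorem}[Godefroy, Talagrand]\label{GT}
Suppose that $X$ has property (X). Then $X$ is a strongly unique predual, and each element of $X^{**}$ which is a Borel function on $(X^*,w^*)$ lies in $X$.
\end{theorem}

L-embedded spaces have (V$^*$) by \cite{Pf1}, and the separable ones have (X) by \cite{Pf2}. The proofs rest on the identity $\norm{P^*v+(\id-P)^*w}=\max(\norm v,\norm w)$ for $v,w\in X^*$, which allows the two parts of a functional to be prescribed independently. In a lattice the order serves the same purpose. Condition (\ref{sym}) gives this identity only for $w=\pm v$. To my knowledge it has remained open whether (\ref{sym}) implies (X), uniqueness, or even (V$^*$). We settle all three questions for separable spaces.

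\begin{theorem}\label{main}
A separable Banach space $X$ which is a u-summand in its bidual has property (X). More precisely, for $u\in X^{**}$ and $\eps>0$ there is a series $\sum d_j$ in $X^*$ such that $\norm{\sum_{j\le n}\pm d_j}\le1$ for all $n$ and all signs, and
\[
\Bigl|u\Bigl(\ssum d_j\Bigr)-\sum u(d_j)\Bigr|\ge(1-\eps)\,\dist(u,X).
\]
\end{theorem}

The idea of building the series by applying local approximations of $P^*$ over and over again is Pfitzner's \cite{Pf1}, \cite{Pf2}. What replaces the identity above is a renorming of $X^*$ adapted to a single functional (Lemma \ref{renorm}). It depends on a diagonal argument in $\Xs$ (Lemma \ref{diag}), which is the heart of the proof.

\medskip\noindent
{\it Proof}:
By taking real parts of functionals we may assume that the scalars are real. Let $P$ be the projection onto $X$ with kernel $\Xs$, and put $Q=\id-P$ and $\sigma=P-Q$. Then $\sigma$ is an isometry, $P$ and $Q$ are contractive, and $\dist(u,X)=\norm{Qu}$. We regard $X^*$ as a subspace of $X^{***}$. We fix a dense sequence $(e_j)$ in $X$ with $e_1=0$.

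The {\em type} of $u\in X^{**}$ is the function $\tau_u(e)=\norm{e+u}$ on $X$. We have
\begin{equation}\label{types}
u\in\Xs\iff\tau_u\mbox{ is even},\qquad\quad
\tau_u=\tau_{u'}\ \Longrightarrow\ Pu=Pu'.
\end{equation}
Indeed, elements of $\Xs$ have even types by (\ref{sym}). If $u=x+s$ with $x\in X$, $s\in\Xs$ has an even type, then
\[
\tau_s(e+2x)=\tau_u(e+x)=\tau_u(-e-x)=\tau_s(-e)=\tau_s(e).
\]
Since $\tau_s(e)\to\infty$ as $\norm e\to\infty$, this forces $x=0$. If $\tau_u=\tau_{u'}$, then $u'-Pu$ has the even type $\tau_{Qu}$, so $Pu'=Pu$.

Local reflexivity will be needed for several seminorms at once, in the following standard form. For a continuous seminorm $q$ on a Banach space $W$ and $\omega\in W^{**}$ we write $q^{**}(\omega)=\sup\{\omega(g):g\in W^*,\ |g|\le q\}$.

\begin{lemma}\label{helly}
Let $Z$ be a Banach space and $\zeta\in Z^{**}$. For $1\le i\le n$ let $T_i$ be a bounded operator from $Z$ to a Banach space $W_i$, let $b_i\in W_i$, and let $q_i$ be a continuous seminorm on $W_i$. If $q_i^{**}(b_i+T_i^{**}\zeta)<r_i$ for all $i$, then there is $z\in Z$ with $q_i(b_i+T_iz)<r_i$ for all $i$.
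\end{lemma}

Otherwise the affine subspace $\{(b_i+T_iz)_i:z\in Z\}$ of $\prod W_i$ misses the open convex set $\prod\{q_i<r_i\}$. Separating the two sets gives $g_i\in W_i^*$ and $\lambda_i\ge0$ with
\[
\sum T_i^*g_i=0,\qquad\sum g_i(b_i)\ge1,\qquad|g_i|\le\lambda_iq_i/r_i,\qquad\sum\lambda_i\le1.
\]
Then $1\le\sum(b_i+T_i^{**}\zeta)(g_i)\le\sum\lambda_i\,q_i^{**}(b_i+T_i^{**}\zeta)/r_i<1$, which is absurd. This proves Lemma \ref{helly}. Note that the choice $W_i=\R$ allows us to require, in addition, that $z$ lie in a given $w^*$-neighbourhood of $\zeta$.

For a bounded sequence $w=(w_k)$ in $X$ put
\[
C(w)=\{u\in X^{**}:u(v)\le\limsup_kv(w_k)\mbox{ for all }v\in X^*\}.
\]
This set is convex and $w^*$-compact, and it contains all $w^*$-cluster points of $w$. Hence $\max_{u\in C(w)}u(v)=\limsup_kv(w_k)$. The next lemma is a form of Maurey's observation \cite{Ma} that types of bidual elements are generated by sequences.

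\begin{lemma}\label{seq}
Let $t\in\Xs$ and $f\in X^*$. There is a sequence $w$ in $X$, bounded by $\norm t+1$, such that $\tau_u=\tau_t$ and $u(f)=t(f)$ for all $u\in C(w)$. In particular $C(w)\subset\Xs$. Given a continuous seminorm $q$ on $X$, $x\in X$ and $c>q^{**}(x+t)$, we can also achieve $q(x+w_k)<c$ for all $k$.
\end{lemma}

Take a sequence $(v_j)$ in the unit ball of $X^*$ which norms the separable space $X+\R t$. By Lemma \ref{helly} there is $w_k\in X$ with $q(x+w_k)<c$, $|f(w_k)-t(f)|<1/k$ and
\[
\norm{e_j+w_k}<\norm{e_j+t}+1/k,\qquad|v_j(w_k)-t(v_j)|<1/k\qquad(j\le k).
\]
For $u\in C(w)$ the first of the displayed conditions gives $\tau_u\le\tau_t$. The second gives $u(v_j)=t(v_j)$ for all $j$, whence $\tau_u\ge\tau_t$. This proves Lemma \ref{seq}.

\begin{lemma}\label{diag}
Let $(s_m)$ be a bounded sequence in $\Xs$ and let $f\in X^*$. There are an infinite set $I\subset\N$ and elements $s_m'\in\Xs$, $m\in I$, with $\tau_{s_m'}=\tau_{s_m}$ and $s_m'(f)=s_m(f)$, such that all $w^*$-cluster points of $(s_m')_{m\in I}$ belong to $\Xs$.
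\end{lemma}

To prove this, let $(w_{mk})_k$ be a sequence given by Lemma \ref{seq} for $s_m$ and $f$. The family $(w_{mk})$ is bounded. Call a set $A\subset\N\times\N$ an {\em array} if each row $A_m=\{k:(m,k)\in A\}$ is infinite or empty and the set $I(A)$ of indices of the nonempty rows is infinite. For an array $A$ put
\begin{align*}
C_m(A)&=C\bigl((w_{mk})_{k\in A_m}\bigr)\subset\Xs\qquad(m\in I(A)),\\
h_A(v)&=\limsup_{m\in I(A)}\ \limsup_{k\in A_m}\ v(w_{mk})\qquad(v\in X^*),\\
F(A)&=\{u\in X^{**}:u(v)\le h_A(v)\mbox{ for all }v\in X^*\}.
\end{align*}
The set $F(A)$ is convex and $w^*$-compact. It contains the $w^*$-cluster points of every sequence $(u_m)_{m\in I(A)}$ with $u_m\in C_m(A)$, and therefore $\max_{u\in F(A)}u(v)=h_A(v)$. It suffices to find an array with $F(A)\subset\Xs$, for then any choice of $s_m'\in C_m(A)$ will do.

We have $F(A')\subset F(A)$ whenever $A'\setminus A$ meets only finitely many rows. Moreover, by thinning out first each row and then the set of rows, we see that
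\begin{equation}\label{thin}
\begin{array}{l}
\mbox{for every array $A$ and every $v\in X^*$ there is an array $A'\subset A$}\\
\mbox{such that $u(v)=h_A(v)$ for all $u\in F(A')$.}
\end{array}
\end{equation}

We first find an array for which all elements of $F(A)$ have the same type. Given an array $A$, $e\in X$ and $\delta>0$, let $r=\sup_{u\in F(A)}\norm{e+u}$. Choose $v$ with $\norm v\le1$ and $v(e)+h_A(v)>r-\delta$. For the array $A'$ of (\ref{thin}) we have $r-\delta<\norm{e+u}\le r$ for all $u\in F(A')$. Doing this successively for all pairs $(e,\delta)=(e_j,1/i)$ yields arrays $A^1\supset A^2\supset\cdots$. Choose $m_1<m_2<\cdots$ with $m_n\in I(A^n)$, and let $A$ consist of the $m_n$-th row of $A^n$ for each $n$. Then $F(A)\subset F(A^n)$ for all $n$, so the elements of $F(A)$ have a common type $\tau$. By (\ref{types}), $P$ takes a constant value $y\in X$ on $F(A)$.

It remains to show that $\tau$ is even. Fix $e\in X$ and $\delta>0$. Choose $v_0\in X^*$ with $\norm{v_0}<1$ such that $c=h_A(v_0)$ satisfies
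\[
v_0(e)+c>\tau(e)-\delta.
\]
Passing to a smaller array does not change $\tau$ or $y$. So by (\ref{thin}) we may assume that $u(v_0)=c$ for all $u\in F(A)$. We write $F=F(A)$ and $C_m=C_m(A)$.

The tool is the following approximation of $\sigma^*$. Let $\norm v<1$ and $\eta>0$, let $E\subset X$ be finite, and let $D\subset\Xs$ be a finite union of convex $w^*$-compact sets. Then there is $v'\in X^*$ with
\begin{equation}\label{flip}
\norm{v'}<1,\qquad\max_{x\in E}|v'(x)-v(x)|<\eta,\qquad\sup_{t\in D}|t(v')+t(v)|<\eta.
\end{equation}
To see this, consider the seminorm $q(g)=\sup_{t\in D}|t(g)|$ on $X^*$. The absolutely convex hull of $D$ is $w^*$-compact. By the bipolar theorem it is the set of all functionals on $X^*$ dominated by $q$. It lies in $\Xs$, where $v+\sigma^*v$ vanishes, so $q^{**}(v+\sigma^*v)=0$. Also $\sigma^*v$ has norm less than $1$ and agrees with $v$ on $X$. Now (\ref{flip}) follows from Lemma \ref{helly} with $Z=X^*$ and $\zeta=\sigma^*v$.

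Starting from $v_0$, $E_0=\{e,y\}$ and $J_0=\emptyset$, we construct functionals $v_n$ and increasing finite sets $E_n\subset X$ and $J_n\subset I(A)$. At step $n\ge1$ let $v_n$ be given by (\ref{flip}) for
\[
v=v_{n-1},\qquad\eta=2^{-n}\delta,\qquad E=E_{n-1},\qquad D=(F-y)\cup\bigcup_{m\in J_{n-1}}C_m.
\]
Summing the errors, we get $|v_n(y)-v_0(y)|<\delta$ and $|t(v_n)-(-1)^nt(v_0)|<\delta$ for $t\in F-y$. The sets $E_n$ and $J_n$ are defined according to the parity of $n$.

If $n$ is even, then $u(v_n)>c-2\delta$ for all $u\in F$, that is, $h_A(-v_n)<-c+2\delta$. So there is $m\in I(A)\setminus J_{n-1}$ with
\begin{equation}\label{row}
u(v_n)>c-2\delta\qquad\mbox{for all }u\in C_m.
\end{equation}
We put $J_n=J_{n-1}\cup\{m\}$ and $E_n=E_{n-1}$.

If $n$ is odd, then each $m\in J_{n-1}$ was added at some even step $l<n$, and $C_m$ has been part of $D$ at the steps $l+1,\ldots,n$. The number of these steps is odd, so $|u(v_n)+u(v_l)|<\delta$ for $u\in C_m$. By (\ref{row}) for $l$ we get $u(v_n)<-c+3\delta$ on $C_m$. Hence there is $k(m,n)\in A_m$ with $k(m,n)\ge n$ and
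\[
v_n(w_{m,k(m,n)})<-c+3\delta.
\]
We add the vectors $w_{m,k(m,n)}$, $m\in J_{n-1}$, to $E_{n-1}$ to obtain $E_n$, and we put $J_n=J_{n-1}$.

Let $v$ be a $w^*$-cluster point of $(v_n)$. Then $\norm v\le1$, and $|v(x)-v_n(x)|\le\delta$ for $x\in E_n$. The pairs $(m,k(m,n))$ form an array $A'\subset A$ with $h_{A'}(v)\le-c+4\delta$. Any $u\in F(A')$ has type $\tau$, so
\[
\tau(-e)=\norm{e-u}\ge v(e)-u(v)\ge v_0(e)+c-5\delta>\tau(e)-6\delta.
\]
As $e$ and $\delta$ were arbitrary, $\tau$ is even. In view of (\ref{types}) this proves Lemma \ref{diag}.

In the next statement a norm on $X^*$ and its bidual norm on $X^{***}$ are denoted by the same symbol.

\begin{lemma}\label{renorm}
Let $\varphi\in X^*$ with $\norm\varphi<1$. There is an equivalent norm $|\cdot|_\varphi\ge\norm\cdot$ on $X^*$ such that $|\varphi|_\varphi<1$ and
\[
|P^*v\pm Q^*\varphi|_\varphi<1\qquad\mbox{whenever }v\in X^*\mbox{ and }|v|_\varphi<1.
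\]
\end{lemma}

For the proof choose $\theta$ with $\norm\varphi<\theta<1$, put $f=\varphi/\theta$, and define
\[
p(x)=\inf\{\norm{x+s}-s(f):s\in\Xs\}\qquad(x\in X).
\]
Since $P$ and $Q$ are contractive,
\begin{equation}\label{coerc}
\norm{x+s}-s(f)\ge(1-\norm f)\max(\norm x,\norm s).
\end{equation}
So $(1-\norm f)\norm x\le p(x)\le\norm x$. The function $p$ is sublinear, and it is even because $\norm{-x+s}=\norm{x+s}$. Thus $p$ is an equivalent norm. Let $|\cdot|_\varphi$ be its dual norm. From $f(x)+s(f)\le\norm{x+s}$ we get $f\le p$, so $|\varphi|_\varphi\le\theta$. We claim that
\begin{equation}\label{key}
p^{**}(x+t)\ge p(x)+|t(f)|\qquad(x\in X,\ t\in\Xs).
\end{equation}

Let $c>p^{**}(x+t)$. Take a sequence $z=(z_m)$ from Lemma \ref{seq} for $t$ and $f$, with $p(x+z_m)<c$ for all $m$. Choose $s_m\in\Xs$ with $\norm{x+z_m+s_m}-s_m(f)<c$. The sequence $(s_m)$ is bounded by (\ref{coerc}), so Lemma \ref{diag} provides $I$ and $(s_m')_{m\in I}$. Since $s_m'$ has the even type $\tau_{s_m}$ and $s_m'(f)=s_m(f)$, we have for both signs
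\[
\norm{x+z_m\pm s_m'}-s_m'(f)<c\qquad(m\in I).
\]
Let $t'$ and $s'$ be the $w^*$-limits of $z_m$ and $s_m'$ along a free ultrafilter on $I$. Then $s'\in\Xs$, and $t'\in C(z)\subset\Xs$ satisfies $t'(f)=t(f)$. By (\ref{sym}) and the $w^*$-lower semicontinuity of the norm,
\[
\norm{x\pm t'+s'}=\norm{x+t'\pm s'}\le c+s'(f).
\]
Using $\pm t'+s'\in\Xs$ in the definition of $p(x)$ gives $p(x)\le c\mp t(f)$, and (\ref{key}) follows. Finally, for $v\in X^*$,
\[
|(P^*v\pm Q^*\varphi)(x+t)|\le|v|_\varphi\,p(x)+\theta|t(f)|\le\max(|v|_\varphi,\theta)\,p^{**}(x+t).
\]
This proves Lemma \ref{renorm}.

\medskip
We can now construct the series. Let $u\in X^{**}\setminus X$ and $s=Qu$. Choose $x^*\in X^*$ with
\[
\norm{x^*}<1,\qquad s(x^*)\ge(1-\eps/2)\norm s.
\]
By induction over $n\ge0$ we define elements $a_1^n,\ldots,a_{n+1}^n$, $b_1^n,\ldots,b_n^n$ and $\varphi_1,\ldots,\varphi_n$ of $X^*$, with $a_{n+1}^n=x^*$, such that for all signs and all $1\le j,k\le n$
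\begin{align}
&\Bigl|\pm a_1^n+\sum_{i=1}^n\pm(a_{i+1}^n-a_i^n)\Bigr|_{x^*}<1,\label{i1}\\
&\norm{\varphi_k}<1,\qquad|b_k^n|_{\varphi_k}<1,\label{i2}\\
&4a_k^n=2a_{k+1}^n+\varphi_k+b_k^n,\label{i3}\\
&|s(\varphi_k)+s(x^*)|<1/k,\label{i4}\\
&|(a_k^n-a_k^{n-1})(e_j)|<2^{-n}.\label{i5}
\end{align}
For $n=0$ we only have to put $a_1^0=x^*$.

Let $n\ge1$, and let $V$ be the linear span of all functionals defined so far. Let $Z$ be the space of operators from $V$ to $X^*$. As $V$ is finite dimensional, $Z^{**}$ is the space of operators from $V$ to $X^{***}$, and the bitranspose of evaluation at $v\in V$ is again evaluation at $v$. We apply Lemma \ref{helly} to $\zeta=P^*|_V$. Recall that $P^*v$ agrees with $v$ on $X$ and vanishes at $s$. By Lemma \ref{renorm} and the induction hypothesis we obtain an operator $L:V\to X^*$ such that
\begin{align}
&|Lv\pm(x^*-Lx^*)|_{x^*}<1&&\mbox{for each sum $v$ in (\ref{i1}) at stage $n-1$},\label{l1}\\
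&|Lb_k^{n-1}-(\varphi_k-L\varphi_k)|_{\varphi_k}<1&&\mbox{for }1\le k<n,\label{l2}\\
&|s(Lx^*)|<1/(2n),\label{l3}\\
&|(La_k^{n-1}-a_k^{n-1})(e_j)|<2^{-n}&&\mbox{for }1\le j,k\le n.\label{l4}
\end{align}
We set
\begin{align*}
a_k^n&=La_k^{n-1}\quad(k\le n),&a_{n+1}^n&=x^*,\\
b_k^n&=L(b_k^{n-1}+\varphi_k)-\varphi_k\quad(k<n),&b_n^n&=\varphi_n=2Lx^*-x^*.
\end{align*}
Since $a_n^n=Lx^*$, condition (\ref{i1}) is just (\ref{l1}). The functional $\varphi_n$ is the sum in (\ref{i1}) in which only the last sign is negative. So $\norm{\varphi_n}<1$, the norm $|\cdot|_{\varphi_n}$ is defined, and $|b_n^n|_{\varphi_n}<1$. For $k<n$, condition (\ref{i2}) follows from (\ref{l2}). The identity (\ref{i3}) is immediate for $k=n$, and for $k<n$ it is obtained by applying $L$ to the same identity at stage $n-1$. Conditions (\ref{i4}) and (\ref{i5}) follow from (\ref{l3}) and (\ref{l4}). The induction is complete.

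Averaging over the later signs in (\ref{i1}) shows that every initial part of these sums has norm less than $1$. In particular $\norm{a_k^n}<1$. Hence, by (\ref{i5}), the $w^*$-limits $a_k=\lim_na_k^n$ exist. Put
\[
d_1=a_1,\qquad d_{k+1}=a_{k+1}-a_k\quad(k\ge1).
\]
Then $\norm{\sum_{j\le n}\pm d_j}\le1$ for all $n$ and all signs. Since $a_k^{k-1}=x^*$, condition (\ref{i5}) also gives $|(a_k-x^*)(e_j)|\le2^{1-k}$ for $j\le k$. Therefore $\ssum d_j=x^*$.

It remains to estimate $\ell=\sum s(d_j)=\lim_ks(a_k)$. We cannot evaluate $s$ on the $w^*$-limits directly, but norm estimates survive them. By (\ref{i2}) and (\ref{i3}),
\[
\norm{4a_k-2a_{k+1}-\varphi_k}\le1\qquad(k\ge1).
\]
Applying $s$ and letting $k\to\infty$, we get $|2\ell+s(x^*)|\le\norm s$ from (\ref{i4}). So $\ell\le\eps\norm s/4$. As $Pu\in X$ is $w^*$-continuous,
\[
u\Bigl(\ssum d_j\Bigr)-\sum u(d_j)=s(x^*)-\ell\ge(1-\eps)\norm s=(1-\eps)\,\dist(u,X),
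\]
and Theorem \ref{main} is proved.\ebew

\medskip
Together with Theorem \ref{GT} and the permanence properties of (X), this gives

\begin{coro}
Let $X$ be isomorphic to a subspace of a separable u-summand in its bidual. Then $X$ is a strongly unique predual, it has property (V$^*$), and every $w^*$-Borel element of $X^{**}$ belongs to $X$. This applies in particular to separable one-sided L-embedded operator spaces.
\end{coro}

The characterization of u-summands quoted in the introduction now extends as follows.

\begin{coro}
For a separable Banach space $X$ which is a u-ideal in its bidual the following are equivalent: $X$ does not contain $c_0$; $X$ is weakly sequentially complete; $X$ has (V$^*$); $X$ has (X). In particular, $X$ contains $c_0$ or is a strongly unique predual.
\end{coro}

\noindent Remarks:\\
1.
Property (X) does not pass to quotients, but the hypothesis of Theorem \ref{main} often does. Let $X$ be as in the theorem and let $Y$ be a closed subspace with $P(Y^{\perp\perp})\subset Y$. Then $P$ induces a projection $\widetilde P$ from $(X/Y)^{**}=X^{**}/Y^{\perp\perp}$ onto $X/Y$ with $\norm{\id-2\widetilde P}\le1$. So $X/Y$ has (X) and is the strongly unique predual of $Y^\perp$. By a theorem of Bukhvalov and Lozanovskii \cite{BL}, the condition on $Y$ holds if $X$ is a separable K\"othe function space without $c_0$ over a probability space and the unit ball of $Y$ is closed in $X$ for convergence in measure. The classical case is $L^1/H^1_0$.

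\smallskip\noindent
2.
Theorem \ref{main} cannot be reduced to the L-embedded case by renorming or embedding. The lattice $\ell^2(\ell^1)$ is a u-summand in its bidual, but it is not isomorphic to a subspace of a separable L-embedded space $Z$.

Suppose it were. Let $P$ be the L-projection of $Z^{**}$ and let $Z_n\subset Z$ be the $n$-th copy of $\ell^1$. There are constants $c,M>0$ such that each $Z_n^{\perp\perp}$ contains an uncountable $c$-separated set bounded by $M$. As $Z$ is separable, a difference $t_n$ of two of its elements satisfies $\norm{Pt_n}<c/4$. Then $\norm{e+t_n}>\norm e+c/2$ for all $e\in Z$. By Goldstine's theorem we can choose successively $w_n\in Z_n$ with $\norm{w_n}\le2M$ and $\norm{w_1+\cdots+w_n}>nc/2$. But these sums are $O(\sqrt n)$.

\smallskip\noindent
3.
The constant $1$ in $\norm{\id-2P}=1$ is optimal. Let $(P_n)$ be the partial sum projections of the monotone boundedly complete basis of James' space $J$, and let $S_n=\id-2P_n$. A product of $k$ of the operators $S_n$ multiplies the basis by a sequence of signs with at most $k$ changes, so its norm is at most $2k+1$. Hence
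\[
|x|=\sup\{(1+\eps)^{-k}\norm{S_{n_1}\cdots S_{n_k}x}:k\ge0,\ n_1,\ldots,n_k\in\N\}
\]
is an equivalent norm for which $|S_n|\le1+\eps$ for all $n$. The projection $Pu=\lim_nP_n^{**}u$ from $J^{**}$ onto $J$ then satisfies $|\id-2P|\le1+\eps$. Yet $J$ is not weakly sequentially complete, so it has neither (V$^*$) nor (X).

\smallskip\noindent
4.
Property (X) also holds for every weakly compactly generated $X$ which is a u-summand in its bidual. Let $u\in X^{**}\setminus X$. By \cite{AL} the dual ball is an Eberlein compact, so there is a $w^*$-null sequence $(v_n)$ such that $u(v_n)$ does not tend to $0$. Again by \cite{AL}, there is a contractive projection $R$ onto a separable subspace $X_0$ with $R^*v_n=v_n$ for all $n$.

The restriction $P_0$ of $RP$ to $X_0^{\perp\perp}=X_0^{**}$ is a projection onto $X_0$, and $\id-2P_0$ is the restriction of the contraction $R^{**}(\id-2P)$. So $X_0$ is a u-summand in its bidual. Moreover $R^{**}u\notin X_0$, by the choice of $(v_n)$. If $\sum d_j$ is a series given by Theorem \ref{main} for $R^{**}u$, then $\sum d_j\circ R$ is a wuC-series in $X^*$ on which $u$ is not additive.

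\smallskip\noindent
5.
Some restriction on the size of $X$ is needed for (X), because $\ell^1(\Gamma)$ fails it when $\Gamma$ carries a probability measure defined on all subsets and vanishing on points \cite{Ed}. This obstruction concerns neither (V$^*$) nor uniqueness. I do not know whether all nonseparable u-summands in their biduals have these two properties. The proof above uses separability for them too, in Lemmas \ref{seq} and \ref{diag}.

\end{document}
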